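# Stochastic Modified Equations for SGD without Replacement: Second-Order Accuracy and Implicit Bias

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that SGD without replacement has a second-order stochastic modified equation, for every data-independent shuffling scheme. The equation is driven by a vector-field-valued version of Perko's epoched Brownian motion. On a fixed data set its weak error is $O(h^2)$ in the learning rate $h$, uniformly in the sample size, the batch size and the number of epochs. If gradient flow converges to a nondegenerate minimum, the bound is also uniform over polynomially long times.

We compute the linear error term and show that order two is optimal. We also show that no model built from the risk and the gradient covariance matrix alone gets beyond order one.

Finally, we follow random reshuffling for order $h^{-2}$ steps along a manifold of minimizers. The algorithm and its modified equation approach the same explicit deterministic flow. This flow can run in the direction opposite to that of SGD with replacement.

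## 1 Introduction

Let $\nu$ be a probability measure on a space $\mathcal Z$, and let $(R_z)_{z\in\mathcal Z}$ be smooth losses on $\mathbb R^d$. We want to minimize $\mathcal R=\int R_z\,\nu(dz)$. Write $f_z=-\nabla R_z$. Given a sample $Z_1,\dots,Z_N$, stochastic gradient descent (SGD) with learning rate $h$ and batches $I_n$ of size $B$ is

$$
\chi_{n+1}=\chi_n+\frac hB\sum_{l\in I_n}f_{Z_l}(\chi_n),\qquad \chi_0=x_0. \tag{1}
$$

If all steps use independent data, then $\chi$ is a Markov chain. Li, Tai and E (2019) approximate it by a stochastic differential equation with weak error $O(h^2)$, called a second-order stochastic modified equation (SME).

In practice the batches run through the sample in epochs. This algorithm, SGD without replacement (SGDo), is not covered by that theory. Its noise is dependent within an epoch, and from the second epoch on, the iterate already depends on the data it is about to see.

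Perko (2025a, Chapters 6 and 7; 2025b) proposed to model SGDo by an equation with additive noise, driven by an *epoched Brownian motion*. This process reuses its increments in an order described by a permuton. Perko obtained it as a scaling limit of shuffled random walks and studied the long-time behavior of the equation. Whether the equation approximates SGDo, and to what order, was left open.

We answer this question. The epoched driver is the right one, provided that it carries the whole noise *field* $x\mapsto f_z(x)$. With this change and the usual drift correction we obtain a second-order SME (Theorem 3.1). The covariance matrix alone does not suffice (Proposition 3.2). We then show that data reuse changes the motion of SGD along a set of minimizers at leading order, and that the SME captures this change (Theorem 3.3).

## 2 SMEs driven by epoched Brownian fields

Fix $N\ge3$, a divisor $B$ of $N$, and $h\in(0,1]$. An epoch has $M=N/B$ steps and duration $\tau=Mh$. A *shuffling scheme* is a random sequence $(\pi^j)_{j\ge0}$ of permutations of $\{1,\dots,N\}$, independent of the sample. It determines the batches

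$$I_{jM+r}=\{\pi^j(rB+1),\dots,\pi^j(rB+B)\},\qquad 0\le r<M.$$

We treat two models of the sample together.

- **(F) Fixed data.** The measure $\nu$ is the empirical measure of $N$ given points, and $Z_1,\dots,Z_N$ lists them in uniformly random order. We put $\theta=1$.
- **(P) Population.** The $Z_l$ are i.i.d. with law $\nu$. We put $\theta=0$. This is Perko's setting.

Define

$$
\sigma^2=\frac hB\cdot\frac{N-\theta B}{N-\theta},\qquad \delta^2=h+\frac{1-\theta}{N}.
$$

Fix a ball in $\mathbb R^d$, and let $(\mathcal E,\|\cdot\|)$ be the Hilbert space of $H^{d+9}$ vector fields that vanish outside it. Then $\mathcal E$ embeds in $C_b^8$.

**Assumption (A1).** *The map $z\mapsto f_z\in\mathcal E$ is measurable, and $\|f_z\|\le L$ for all $z$.*

The fields need not be gradients until Theorem 3.3. We explain after Theorem 3.1 why compact support is harmless. Set

$$
\bar f=\int f_z\,d\nu,\quad \xi_z=f_z-\bar f,\quad b=-\tfrac12D\bar f\,\bar f,\quad
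\mathcal C=\int\xi_z\otimes\xi_z\,d\nu,\quad \Sigma(x)=\int\xi_z(x)^{\otimes2}d\nu .
$$

Thus $\mathcal C$ records the covariance of the noise at every *pair* of points, and $\Sigma$ is its diagonal.

**Permutons.** A *permuton* is the law $\mu$ of a sequence $(U^j)_{j\ge0}$ of variables that are each uniform on $[0,1]$. We think of

$$s_j=(j+U^j)\tau$$

as the time at which a typical data point is visited in epoch $j$. We say that $\mu$ *represents* the scheme if

$$
\mu\big(s_i\in[mh,(m+1)h),\ s_j\in[nh,(n+1)h)\big)=\tfrac1N\,\mathbb E|I_m\cap I_n| \tag{2}
$$

for all steps $m$ in epoch $i$ and $n$ in epoch $j$.

Every scheme has a representing permuton. Take $U^j=((\pi^j)^{-1}(l)-V^j)/N$, where the label $l$ and the $V^j\in[0,1]$ are uniform and independent. The standard schemes are represented by their limiting permutons for *every* $N$:

- Random reshuffling: the $U^j$ are independent.
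- Single shuffle: the $U^j$ are equal.
- Flip-flop versions of these: $U^{2j+1}=1-U^{2j}$.

**The driver.** Write $\mathcal C=\sum_ke_k\otimes e_k$ with $e_k\in\mathcal E$ and $\sum_k\|e_k\|^2\le4L^2$. Let $\mathsf W_k$ be independent white noises with intensity $\mu$, and put

$$W^j_u=\sum_ke_k\,\mathsf W_k(\{U^j\le u\}).$$

Each $W^j$ is an $\mathcal E$-valued Wiener process on $[0,1]$, and $W^j_1=W^0_1$. The *epoched Brownian field* is

$$
\hat W_{(j+u)\tau}=\sqrt\tau\,\big(W^j_u+jW^0_1-\theta(j+u)W^0_1\big),\qquad j\ge0,\ u\in[0,1].
$$

Its coordinates are Perko's epoched Brownian motions in (P), and his epoched Brownian bridges in (F).

**The equation.** Our SME is

$$
dX_t=(\bar f+hb)(X_t)\,dt+\sigma\,\hat W(X_t,dt),\qquad X_0=x_0. \tag{3}
$$

In general $\hat W$ is not a semimartingale. On each single epoch, however, it is a Wiener process or a Brownian bridge in the filtration of that epoch's increments. There the Itô equation (3) has a solution that is jointly continuous in time and in the starting point (Kunita, 1990, Section 4.5). We define $X$ by composing these solution maps.

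For random reshuffling in (F) the bridges are independent, so (3) is an ordinary Itô equation. For additive noise, (3) is Perko's equation with the extra drift $hb$.

## 3 Main results

Let $S_t$ be the flow of $\bar f$. Put $x_t=S_t(x_0)$ and $J(t,s)=DS_{t-s}(x_s)$. Fix a horizon $T\in h\mathbb N$.

**Assumption (A2).** *There are $C_0\ge1$ and $\lambda\in(0,1]$ with $|J(t,s)|\le C_0e^{-\lambda(t-s)}$ for $0\le s\le t\le T$.*

On a bounded time interval (A2) is automatic. If gradient flow converges to a nondegenerate local minimum, it holds with constants independent of $T$.

For a test function $g$, let $v_t=g\circ S_{T-t}$ and define

$$
\begin{aligned}
Q(t)&=\langle\nabla^2v_t,\Sigma\rangle(x_t),\qquad
\psi_z(t)=\big(\nabla^2v_t\,\xi_z+D\xi_z^{\top}\nabla v_t\big)(x_t),\\
K(s,t)&=\int\big\langle J(t,s)\xi_z(x_s),\psi_z(t)\big\rangle\,\nu(dz),\qquad s\le t.
\end{aligned}
$$

The kernel $K$ measures the interaction of two visits to the same data point. The linear error terms are $\Lambda_0=\int_0^T\langle\nabla v_t,b\rangle(x_t)\,dt$ and

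$$
\Lambda_\mu=\frac12\int_0^TQ(t)\,dt+\tau\sum_{i<j}\mathbb E_\mu\big[K(s_i,s_j)1_{\{s_j\le T\}}\big]-\frac\theta\tau\iint_{0<s<t<T}K(s,t)\,ds\,dt .
$$

**Theorem 3.1.** *Assume (A1) and (A2). Let $q>0$, $T\le\delta^{-q}$ and $g\in C^4_b$. For every shuffling scheme and every permuton $\mu$ representing it,*

$$
\big|\mathbb Eg(\chi_{T/h})-\mathbb Eg(X_T)\big|\le C\|g\|_{C^4_b}\,\delta^4. \tag{4}
$$

*More precisely, each of the two expectations differs from*

$$
g(x_T)+h\Lambda_0+\sigma^2\Lambda_\mu \tag{5}
$$

*by at most $C\|g\|_{C_b^4}\delta^4$. For $X$ this holds for every permuton. The constant $C$ depends only on $d$, the ball, $L$, $C_0$, $\lambda$ and $q$.*

On fixed data, $\delta^4=h^2$, with no relation required between $N$, $B$ and $h$. In (P), $\delta^4=O(h^2)$ whenever $\tau$ is bounded below.

The theorem covers all schemes with a limiting permuton. Fix $\tau$, $B$ and $T\in\tau\mathbb N$, and let $N\to\infty$. If the representing permutons converge weakly to $\mu$, then the SME built from $\mu$ has error $o(h)$. This follows from (5), since $K$ is Lipschitz.

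For losses without compact support, apply a cutoff that equals one within distance one of $\{x_t:t\le T\}$. Each step in this region has length $O(h)$. Hence (17) below, applied on a grid of times, shows that $\chi$ leaves the region with probability $O(\delta^p)$ for every $p$. The cutoff therefore does not affect the conclusion for $\chi$. For fixed $T$, a smooth learning rate schedule can be included by adjoining time as a coordinate.

The next result shows that both the use of $\mathcal C$ and the rate in (4) are necessary.

**Proposition 3.2.** *In each of (F) and (P), the following hold in dimension one along sequences with $\delta\to0$, for a fixed horizon and test function and a constant $c>0$.*

*(a) There are two problems with the same $\bar f$ and $\Sigma$ whose values of $\mathbb Eg(\chi_{T/h})$ differ by at least $ch$, for every shuffling scheme.*

*(b) There are two problems with the same $\bar f$ and $\mathcal C$ whose values differ by at least $c\delta^4$.*

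By (a), no model that sees the data only through $\mathcal R$ and $\Sigma$ has weak error $o(h)$ in general. This applies to the Markovian SMEs, to Perko's equation, and to its variant with coefficient $\sqrt{\Sigma(X_t)}$.

We now turn to the time scale on which the noise moves the parameters by an amount of order one.

**Assumption (A3).** *Near a compact smooth submanifold $\mathcal M$ without boundary, we have $f_z=-\nabla R_z$ and $\mathcal R$ is smooth. On $\mathcal M$, $\nabla\mathcal R=0$, and $H=\nabla^2\mathcal R$ is positive semi-definite with kernel $T\mathcal M$.*

The limit map $\Pi=\lim_{t\to\infty}S_t$ is then smooth near $\mathcal M$. On $\mathcal M$, its derivative is the orthogonal projection $P$ onto $T\mathcal M$ (Falconer, 1983; Li, Wang and Arora, 2022). Let

$$\rho(u)=\frac{u-1+e^{-u}}{u^2},\qquad \rho(0)=\frac12,$$

and define on $\mathcal M$

$$
\mathcal V_\tau=\int\Big(D^2\Pi\big[(\tfrac12-\rho(\tau H))\nabla R_z,\ \nabla R_z\big]-P\,\nabla^2R_z\,\rho(\tau H)\nabla R_z\Big)\,\nu(dz). \tag{6}
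$$

**Theorem 3.3.** *Consider random reshuffling in (F). Assume (A1), (A3), $\tau\le1$ and $x_0\in\mathcal M$. Then $\mathcal V_\tau$ is tangent to $\mathcal M$. Let $\dot\zeta=\mathcal V_\tau(\zeta)$ with $\zeta_0=x_0$, and let $T_0>0$. For all integers $j\ge0$ with $j\tau\le T_0/h$,*

$$
\mathbb E\big[1\wedge|\chi_{jM}-\zeta_{\sigma^2j\tau}|\big]+\mathbb E\big[1\wedge|X_{j\tau}-\zeta_{\sigma^2j\tau}|\big]\le C\sqrt h .
$$

*The constant depends only on $T_0$, $\mathcal R$, $\mathcal M$ and the constants in (A1).*

Any fixed upper bound on $\tau$ reduces to $\tau\le1$ by rescaling $f_z$ and $h$.

On the same time scale, SGD with replacement converges to the diffusion

$$d\zeta=P\Sigma^{1/2}dW+\tfrac12D^2\Pi[\Sigma]\,dt$$

(Li, Wang and Arora, 2022). Reshuffling removes the noise term and changes the drift.

**Example.** Use polar coordinates $(r,u)$ near the unit circle $\mathcal M$. For a smooth periodic $\kappa>0$, split the data evenly between the two losses

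$$
R_\pm=\tfrac12\kappa(u)(r-1)^2\pm\kappa(u)^{-1/2}(r-1).
$$

Started at $r=1+\epsilon$, gradient flow changes the angle by $-\kappa'\epsilon^2/(4\kappa)+O(\epsilon^3)$. This determines $D^2\Pi$ in the normal direction, and the two limits are

$$
\dot u=-\frac{\kappa'}{4\kappa^2}\quad\text{(with replacement)},\qquad
\dot u=\big(4\rho(\tau\kappa)-1\big)\frac{\kappa'}{4\kappa^2}\quad\text{(reshuffling)}.
$$

We have $\rho>1/4$ on $[0,2]$. So if $\tau\kappa\le2$, sampling with replacement moves toward flatter minimizers, while reshuffling moves toward sharper ones.

**Comparison with existing results.** For $T\le\tau$ in (P), formula (5) reduces to the one-pass expansion of Perko (2025a, Chapter 3). The idea of driving an SME by the noise field is due to Gess, Kassing and Konarovskyi (2024), who work with independent samples. The time-uniform estimates of Feng et al. (2019), Li and Wang (2022) and Bréhier et al. (2024) also assume independent noise.

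For SGDo, Smith et al. (2021) derive a modified loss for the mean iterate after one short epoch. Their regularizer reappears here as the limit $\mathcal V_0=-\frac14P\nabla\operatorname{tr}\Sigma$.

The closest precursor of (6) is due to Beneventano (2023). He computes a Hessian-dependent expected displacement over one epoch and argues that drift dominates diffusion. His analysis is local, whereas Theorem 3.3 gives a limit over order $h^{-2}$ steps. Our proof uses the projection $\Pi$ as in Katzenberger (1991) and Li, Wang and Arora (2022).

Kühn and Rosenow (2023) compute epoch correlations for quadratic losses. Yang, Miao and Bordelon (2026) use a formal continuum limit in a model of multi-epoch training. We know of no earlier proof of a second-order SME for SGDo.

Our constants depend on the dimension. We also keep the gradient variance bounded as $h\to0$, as is usual for SMEs.

## 4 Preliminaries

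The symbols $\lesssim$ and $O(\cdot)$ hide constants that depend only on the parameters listed in the theorem being proved, and on the exponent $p\ge2$ of the $L^p$ norm $\|\cdot\|_p$. We assume $\|g\|_{C_b^4}\le1$. We may also assume that $\delta$ is small, since (5) is bounded (see (20) below).

### 4.1 A common recursion

We treat the algorithm and the equation together through

$$
y_{n+1}=y_n+\Delta\,a(y_n)+\varepsilon\,\omega_n(y_n),\qquad y_0=x_0,\quad\varepsilon\in[0,1]. \tag{7}
$$

There are two cases.

- **SGDo.** Take $\Delta=h$, $a=\bar f$ and $\omega_n=\frac hB\sum_{l\in I_n}\xi_{Z_l}$. Put $\varsigma^2=\tau/(N-\theta)$. At $\varepsilon=1$ we recover (1).
- **Euler scheme for (3).** Take $\Delta=h/k$ with an integer $k\ge2/h$. Put $a=\bar f+hb$, $\varsigma^2=\sigma^2/(1-\theta\Delta/\tau)$ and $\omega_n=\varsigma(\hat W_{(n+1)\Delta}-\hat W_{n\Delta})$.

In both cases,

$$\sigma^2=\varsigma^2(1-\theta\Delta/\tau),\qquad \varsigma^2\lesssim\tau/N\le h.$$

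Write $\mathbb T_n=[n\Delta,(n+1)\Delta)$. For $m$ in epoch $i$ and $n$ in epoch $j$,

$$
\mathbb E[\omega_m\otimes\omega_n]=\varsigma^2\tau\Big(\mu(s_i\in\mathbb T_m,\ s_j\in\mathbb T_n)-\theta\frac{\Delta^2}{\tau^2}\Big)\,\mathcal C. \tag{8}
$$

For the Euler scheme this follows from the definition of $\hat W$. For SGDo it follows from (2) and

$$\mathbb E[\xi_{Z_l}\otimes\xi_{Z_{l'}}]=\frac N{N-\theta}\Big(1_{l=l'}-\frac\theta N\Big)\mathcal C.$$

**Lemma 4.1.** *The increments $\omega_n$ of one epoch are centered and exchangeable. Let $\mathcal F_n$ be generated by the increments of that epoch before step $n$, and put $\alpha_n=\mathbb E[\omega_n\mid\mathcal F_n]$.*

*(a) A sum of $r$ of these increments has $L^p$ norm $\lesssim\sqrt{h\Delta r}$.*

*(b) The sum over the whole epoch has $L^p$ norm $\lesssim\tau\delta$.*

*(c) Almost surely, $\mathbb E[\|\omega_n-\alpha_n\|^p\mid\mathcal F_n]\lesssim(h\Delta)^{p/2}$.*

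*Proof.* For SGDo we use Hoeffding's comparison (1963, Theorem 4, which also holds for vectors): the mean of a convex function of a sum sampled without replacement is at most its mean with replacement. The Marcinkiewicz–Zygmund inequality in $\mathcal E$ then bounds the sum in (a) by $C(h/B)\sqrt{rB}$. Part (c) follows from $\|\omega_n\|\le2Lh$.

For the Euler scheme, (a) and (c) follow from second moments. Indeed, all variables are Gaussian, and $\omega_n-\alpha_n$ is independent of $\mathcal F_n$.

In both cases the epoch sum vanishes in (F), and has norm $\lesssim\tau/\sqrt N$ in (P). ∎

### 4.2 Stability

**Lemma 4.2.** *Let $0=t_0<t_1<\dots\le T$ be finitely many times with $\ell_j=t_{j+1}-t_j\le1$. Suppose that the maps $F_j$ satisfy*

$$\|F_j-S_{\ell_j}\|_{C^1_b}\le e_j,\qquad \sum_{t_j\in[s,s+1]}e_j\le\eta\quad\text{for all } s.$$

*Let $\mathbf y_{j+1}=F_j(\mathbf y_j)$ and $\mathbf y_0=x_0$. If $\eta$ is sufficiently small, then for $j\le l$,*

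$$
|\mathbf y_j-x_{t_j}|\lesssim\eta,\qquad
\big|DF_{l-1}(\mathbf y_{l-1})\cdots DF_j(\mathbf y_j)-J(t_l,t_j)\big|\lesssim\eta\,e^{-\lambda(t_l-t_j)/2}.
$$

*Proof.* Put $u_j=\mathbf y_j-x_{t_j}$. Since $|D^2S_\ell|\lesssim\ell$ for $\ell\le1$,

$$u_{j+1}=J(t_{j+1},t_j)u_j+O(e_j+\ell_j|u_j|^2).$$

Variation of constants and (A2) give $|u_l|\lesssim\eta+\max_{j<l}|u_j|^2$. The first claim follows by induction.

Consequently $DF_j(\mathbf y_j)=J(t_{j+1},t_j)+O(e_j+\ell_j\eta)$. Let $\Xi$ be the largest norm of a product in the statement, multiplied by $e^{\lambda(t_l-t_j)/2}$. Variation of constants bounds the difference in the second claim by $C\eta\,\Xi\,e^{-\lambda(t_l-t_j)/2}$. Hence $\Xi\le C_0+C\eta\Xi$, and so $\Xi\le2C_0$. ∎

### 4.3 The solution map of one block

A *block* consists of $r$ consecutive steps within one epoch and has duration $\ell=r\Delta\le1$. Its *weight* is $w=\tau$ if it is a whole epoch, and $w=1$ otherwise. Let $\Phi(\varepsilon,x)$ be the solution map of (7) over the block. Put $\varphi=\Phi(0,\cdot)$ and $\Psi=\Phi-\varphi$. The map $\varphi$ is deterministic, and

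$$\|\varphi-S_\ell\|_{C^1_b}\lesssim\ell h,\qquad |D^i\varphi|\lesssim\ell\quad(2\le i\le4).$$

The following estimate is uniform in the starting point. This lets us insert a starting point that depends on the block's own noise.

**Lemma 4.3.** *There are an event $\Omega_0$ and a random variable $\Gamma$, both determined by the increments of the block, such that*

$$\mathbb P(\Omega_0^c)\lesssim(h\ell)^{p/2},\qquad \|\Gamma\|_p\lesssim1\qquad\text{for every } p,$$

*and*

$$
\sup_x|\partial_\varepsilon^kD^i\Psi(\varepsilon,x)|\le\Gamma\,w\,\delta^{k\vee1},\qquad k+i\le4. \tag{9}
$$

*This bound holds for all $\varepsilon\in[0,1]$ on $\Omega_0$. At $\varepsilon=0$ it holds almost surely.*

*Proof.* By exchangeability we may assume that the block starts an epoch. Put $\mathfrak s=\sqrt{h\ell}\le1$.

*Step 1: truncation.* By exchangeability, $\alpha_n$ is a martingale, and it equals the conditional mean of the average of the epoch's remaining increments. Lemma 4.1(a) therefore gives

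$$\|\alpha_n\|_p\lesssim\sqrt{h\Delta/(r-n)}.$$

Set $\beta_n=r^{-1/4}(r-n)^{-3/4}$, so that $\sum_{n<r}\beta_n\le4$. Let $\Omega_0=\{\|\alpha_n\|\le\beta_n\text{ for all }n<r\}$. Doob's inequality on the ranges $2^i\le r-n<2^{i+1}$ yields

$$
\mathbb P(\Omega_0^c)\lesssim\sum_{2^i\le r}\big(\sqrt{h\Delta}\,r^{1/4}2^{i/4}\big)^p\lesssim\mathfrak s^p .
$$

Put $\tilde\omega_n=\omega_n-\alpha_n1_{\{\|\alpha_n\|>\beta_n\}}$. Let $A_n$ be $\mathcal F_n$-measurable linear maps from $\mathcal E$ to a finite-dimensional space. Apply Burkholder's inequality to the martingale part of $\tilde\omega_n$ and Hölder's inequality to its predictable part. This gives

$$
\Big\|\sum_{n<m}A_n\tilde\omega_n\Big\|_p\lesssim\mathfrak s\,\max_n\|A_n\|_{2p},\qquad m\le r. \tag{10}
$$

*Step 2: moments at a fixed point.* Let $Y_n(\varepsilon,x)$ solve (7) with $\tilde\omega$ in place of $\omega$, started at $x$. We claim that

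$$
\|\partial_\varepsilon^kD^iY_n\|_p\lesssim\mathfrak s^k,\qquad 1\le k+i\le6. \tag{11}
$$

We induct on $k+i$, for all $p$ at once. The derivative $V_n=\partial_\varepsilon^kD^iY_n$ satisfies

$$
V_{n+1}-V_n=(\Delta Da+\varepsilon D\tilde\omega_n)(Y_n)V_n+\text{source terms}.
$$

Each source term applies a derivative of $\Delta a$, of $\varepsilon\tilde\omega_n$, or of $\tilde\omega_n$ to lower derivatives of $Y_n$. The $\varepsilon$-orders of these lower derivatives sum to $k$ in the first two cases, and to $k-1$ in the third. By induction and (10), the partial sums of the sources are $O(\mathfrak s^k)$ in $L^p$.

The predictable part of $\tilde\omega_n$ has norm at most $\beta_n$. Burkholder's inequality and Cauchy–Schwarz thus give

$$
\|V_m\|_p^2\lesssim\mathfrak s^{2k}+\sum_{n<m}(\Delta+\beta_n)\|V_n\|_p^2.
$$

Grönwall's inequality proves (11). Summing the recursion and using (10), we also get

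$$\|D^i(Y_n-x)\|_p\lesssim\ell+\mathfrak s\lesssim\sqrt\ell,\qquad 0\le i\le6. \tag{12}$$

*Step 3: cancellation.* Let $\Theta=Y_r-\varphi(x)-\varepsilon\sum_n\tilde\omega_n(x)$. Then

$$
\partial_\varepsilon\Theta=\sum_n(\Delta Da+\varepsilon D\tilde\omega_n)(Y_n)\,\partial_\varepsilon Y_n+\sum_n\big(\tilde\omega_n(Y_n)-\tilde\omega_n(x)\big).
$$

By (10)–(12), this expression and its first five $x$-derivatives have $L^p$ norm

$$\lesssim\ell\mathfrak s+\mathfrak s^2+\mathfrak s\sqrt\ell\lesssim\ell\sqrt h.$$

For $k\ge2$ we use (11) and $\mathfrak s^k\le\ell h^{k/2}$. For $k=0$ we integrate from $\Theta(0,\cdot)=0$. Altogether,

$$
\|\partial_\varepsilon^kD^i\Theta(\varepsilon,x)\|_p\lesssim\ell\,h^{(k\vee1)/2},\qquad k+i\le5. \tag{13}
$$

*Step 4: the supremum.* The field $\Theta$ vanishes outside the ball. For $p>d+1$, the embedding $W^{1,p}\subset C$ on the product of $[0,1]$ with the ball upgrades (13) to a bound on the supremum over $(\varepsilon,x)$, for $k+i\le4$.

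On $\Omega_0$ we have $\Psi=\Theta+\varepsilon\sum_n\omega_n$. By Lemma 4.1, $\|\sum_n\omega_n\|_p\lesssim w\delta$. Since $\ell\le w$ and $h\le\delta^2$, this proves (9) on $\Omega_0$.

At $\varepsilon=0$ the term $\varepsilon D\omega_nV_n$ is absent, and (10) also holds with $\omega$ in place of $\tilde\omega$. So the same argument works without truncation, using the embedding in $x$ only. We let $\Gamma$ be the sum of the two resulting random constants. ∎

**Lemma 4.4.** *Fix $h$ and $T\in h\mathbb N$. At $\varepsilon=1$, the Euler scheme satisfies $y_{T/\Delta}\to X_T$ in probability as $\Delta\to0$.*

*Proof.* On one epoch, with time measured from its start, the driver is a Wiener process plus an adapted drift. The drift is zero in (P) and equals $-\hat W_t/(\tau-t)$ in (F). By Hölder continuity it is almost surely $O((\tau-t)^{-3/4})$.

Stop when the implied constant exceeds a given level. The drift then has a deterministic integrable Lipschitz bound. The usual $L^2$ Grönwall argument gives convergence in probability for each deterministic starting point.

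Next, repeat the proof of Lemma 4.3 with $\beta_n$ multiplied by a large constant. This makes $\mathbb P(\Omega_0^c)$ arbitrarily small and shows that the Lipschitz constants of the Euler maps are tight, uniformly in $\Delta$. The convergence is therefore locally uniform in the starting point, in probability. It passes through the finitely many compositions that define $X_T$. ∎

## 5 Expansion in the noise

Put $G(\varepsilon)=g(y_{T/\Delta})$, for either case of (7). The derivative $G^{(k)}(0)$ is a homogeneous polynomial of degree $k$ in the increments $(\omega_n)$. In particular, $\mathbb EG'(0)=0$.

We cut $[0,T]$ into blocks with endpoints $t_j$.

- If $\tau\le1$, the blocks are the whole epochs and possibly one final incomplete epoch.
- If $\tau>1$, we cut each epoch, up to time $T$, into pieces of $\lfloor1/\Delta\rfloor$ steps and a remainder.

In both cases,

$$
\ell_j\le w_j,\qquad\sum_{t_j\in[s,s+1]}w_j\lesssim1\quad\text{for all }s. \tag{14}
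$$

Let $\mathbf y_j=y_{t_j/\Delta}$, and write $\mathbf y_j^{(k)}$ for its $\varepsilon$-derivatives. The chain rule gives

$$
\mathbf y_{j+1}^{(k)}=D\Phi_j\,\mathbf y_j^{(k)}+\sum c\;\partial_\varepsilon^{k_0}D^i\Phi_j\big[\mathbf y_j^{(k_1)},\dots,\mathbf y_j^{(k_i)}\big]. \tag{15}
$$

The sum is finite, with universal coefficients $c$. It runs over $k_0+\dots+k_i=k$ with $k_1,\dots,k_i\ge1$ and $(k_0,i)\ne(0,1)$.

### 5.1 The constant term and the remainder

**Lemma 5.1.** *We have $G(0)=g(x_T)+h\Lambda_0+O(h^2)$, and*

$$
\mathbb EG(1)=G(0)+\tfrac12\mathbb EG''(0)+\tfrac16\mathbb EG'''(0)+O(\delta^4).
$$

*Proof.* Let $\bar x_n$ be the orbit at $\varepsilon=0$. Lemma 4.2, applied to single steps, gives $u_n:=\bar x_n-x_{n\Delta}=O(h)$. In both cases of (7),

$$x+\Delta a(x)-S_\Delta(x)=\Delta h\,b(x)+O(\Delta h^2).$$

Hence

$$
u_{n+1}=J((n+1)\Delta,n\Delta)u_n+\Delta h\,b(x_{n\Delta})+O(\Delta h^2).
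$$

By (A2), $u_{T/\Delta}=h\int_0^TJ(T,t)b(x_t)\,dt+O(h^2)$. This proves the first claim.

Let $\mathcal G$ be the event that $\Omega_0$ occurs for every block and that

$$\sum_{t_j\in[i,i+1]}w_j\Gamma_j\le\delta^{-1/2}\quad\text{for every integer } i.$$

It does not depend on $\varepsilon$. By (14) and the inequalities of Minkowski and Markov,

$$
\mathbb P(\mathcal G^c)\lesssim(1+T)\,\delta^{p/2}\quad\text{for every }p. \tag{16}
$$

Since $T\le\delta^{-q}$, this is smaller than any fixed power of $\delta$.

On $\mathcal G$, Lemma 4.2 applies to $F_j=\Phi_j(\varepsilon,\cdot)$ with $\eta\lesssim\delta^{1/2}$. Thus, for all $\varepsilon$,

$$
|\mathbf y_j-x_{t_j}|\lesssim\delta^{1/2},\qquad|D\Phi_{l-1}\cdots D\Phi_j|\lesssim e^{-\lambda(t_l-t_j)/2}. \tag{17}
$$

On the same event, the derivative $\partial_\varepsilon^{k_0}D^i\Phi_j$ in the sum in (15) is bounded by $Cw_j(1+\Gamma_j)\delta^{k_0}$. Variation of constants, (14), Hölder's inequality and induction on $k$ give

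$$\|1_{\mathcal G}\,\mathbf y_j^{(k)}\|_p\lesssim\delta^k,\qquad 1\le k\le4.$$

Therefore $\|1_{\mathcal G}G^{(4)}(\varepsilon)\|_1\lesssim\delta^4$.

At $\varepsilon=0$ the Jacobians are deterministic and (9) holds almost surely. So $\|G^{(k)}(0)\|_2\lesssim\delta^k$, without the indicator.

Now apply Taylor's formula with integral remainder on $\mathcal G$. By (16) and Cauchy–Schwarz, $G(1)$ and the Taylor polynomial each contribute $O(\delta^4)$ on $\mathcal G^c$. ∎

### 5.2 The second derivative

**Lemma 5.2.** *We have $\frac12\mathbb EG''(0)=\sigma^2\Lambda_\mu+O(\delta^4)$. In (F) with $T=\tau\le1$, the error is $O(\tau h^2)$.*

*Proof.* Let $F=\mathrm{id}+\Delta a$, $\bar v_n=g\circ F^{T/\Delta-n}$ and $\bar J_{n,m}=D(F^{n-m})(\bar x_m)$. Give each step its own noise parameter and differentiate twice. This yields

$$
\tfrac12G''(0)=\tfrac12\sum_n\nabla^2\bar v_{n+1}(\bar x_{n+1})\big[\omega_n(\bar x_n),\omega_n(\bar x_n)\big]+\sum_{m<n}\big\langle\bar J_{n,m+1}\,\omega_m(\bar x_m),\bar\psi_n[\omega_n]\big\rangle,
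$$

where

$$\bar\psi_n[\omega]=DF(\bar x_n)^\top\nabla^2\bar v_{n+1}(\bar x_{n+1})\,\omega(\bar x_n)+D\omega(\bar x_n)^\top\nabla\bar v_{n+1}(\bar x_{n+1}).$$

In the two summands, replace the increments by $\xi_z$ and integrate over $z$. Call the results $\bar Q(t)$ and $\bar K(s,t)$, for $s\in\mathbb T_m$, $t\in\mathbb T_n$ and $m<n$.

*Kernel estimates.* Put $\varpi(t)=e^{-\lambda(T-t)/2}$. We have $\nabla v_t(x_t)=J(T,t)^\top\nabla g(x_T)$, and

$$
\nabla^2v_t(x_t)=J(T,t)^\top\nabla^2g(x_T)J(T,t)+\int_t^TJ(r,t)^\top\langle\nabla v_r,D^2\bar f\rangle(x_r)\,J(r,t)\,dr.
$$

Both quantities and their time derivatives are $O(\varpi(t))$. The discrete versions satisfy the same formulas, with $\bar J$, $a$ and a Riemann sum. Lemma 4.2 shows that they differ from the continuous ones by $O(h\varpi(t))$. Consequently,

$$
|K|+|\partial_sK|+|\partial_tK|\lesssim\varpi(s),\qquad|\bar K-K|\lesssim h\varpi(s),\qquad|\bar Q-Q|\lesssim h\varpi(t). \tag{18}
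$$

*Decomposition of the error.* Let $\mathrm{Leb}$ be the permuton with independent coordinates. For a kernel $k$, define its contributions across and within epochs by

$$
\mathcal A(k)=\tau\sum_{i<j}\int k(s_i,s_j)1_{\{s_j\le T\}}\,d(\mu-\theta\,\mathrm{Leb}),\qquad
\mathcal W(k)=\frac\theta\tau\iint_{\substack{s<t<T\\ \text{same epoch}}}k\,ds\,dt.
$$

Then $\Lambda_\mu=\frac12\int Q+\mathcal A(K)-\mathcal W(K)$. Let $1_=$ indicate that $s$ and $t$ lie in the same interval $\mathbb T_n$, and put $1_{\ne}=1-1_=$. By (8),

$$\tfrac12\mathbb EG''(0)=\frac{\sigma^2}2\int_0^T\bar Q\,dt+\varsigma^2\big(\mathcal A(\bar K)-\mathcal W(\bar K1_{\neq})\big).$$

Using $\varsigma^2-\sigma^2=\theta\varsigma^2\Delta/\tau$, we obtain

$$
\begin{aligned}
\tfrac12\mathbb EG''(0)-\sigma^2\Lambda_\mu={}&\frac{\sigma^2}2\int_0^T(\bar Q-Q)\,dt-\varsigma^2\,\mathcal W\big((\bar K-K)1_{\ne}\big)\\
&+\varsigma^2\Big(\mathcal W(K1_=)-\frac\Delta\tau\mathcal W(K)\Big)\\
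&+\varsigma^2\Big(\mathcal A(\bar K-K)+\frac{\theta\Delta}\tau\mathcal A(K)\Big).
\end{aligned} \tag{19}
$$

*First line of (19).* By (18), it is $O(h^2\int_0^T\varpi)$, which is $O(h^2)$.

*Second line.* It vanishes in (P), so consider (F). If $\tau>1$, both terms in the bracket are $O(\Delta)$.

Let $\tau\le1$. On a whole epoch $j$, both terms integrate $K$ against measures of the same mass $\Delta/2$. There $K$ oscillates by $O(\tau\varpi(j\tau))$. So whole epochs contribute $O(\Delta\int_0^T\varpi)$ in total, and a final incomplete epoch contributes $O(\Delta)$. Thus the second line is $O(h^2)$.

*Third line.* At most $1+(T-s_i)/\tau$ visits lie between $s_i$ and $T$, and the marginals of $\mu$ are uniform. Hence $|k(s,t)|\le\varpi(s)$ implies

$$
|\mathcal A(k)|\lesssim\int_0^T\varpi(s)\Big(1+\frac{T-s}\tau\Big)ds\lesssim1+\frac1\tau. \tag{20}
$$

Since $\varsigma^2/\tau\lesssim1/N$, the third line is $O(h^2+h/N)$ in (P). In (F) with $\tau>1$, it is $O(h^2)$.

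It remains to treat (F) with $\tau\le1$, for which it suffices to prove

$$
|\mathcal A(K)|\lesssim\tau,\qquad|\mathcal A(\bar K-K)|\lesssim h. \tag{21}
$$

For $s$ in epoch $i$ and $t$ in epoch $j>i$, we factor

$$
K(s,t)=\int\big\langle J(j\tau,(i+1)\tau)\,\xi_z^i(s),\ \psi_z^j(t)\big\rangle\,\nu(dz),
$$

where $\xi^i_z(s)=J((i+1)\tau,s)\xi_z(x_s)$ and $\psi^j_z(t)=J(t,j\tau)^\top\psi_z(t)$. These two factors oscillate by $O(\tau)$ and $O(\tau\varpi(j\tau))$ on their epochs.

The kernel $\bar K$ factors in the same way. Its three factors differ from those of $K$ by $O(he^{-\lambda(j-i)\tau/2})$, $O(h)$ and $O(h\varpi(j\tau))$, respectively.

The signed measure $\mu-\mathrm{Leb}$ annihilates functions of a single coordinate. We may therefore subtract the constant $\xi^i_z(i\tau)$ from $\xi^i_z$ and from its discrete version. Both become $O(\tau)$, because $h\le\tau$. If epoch $j$ ends by time $T$, we likewise subtract $\psi^j_z(j\tau)$ from $\psi^j_z$ and from its discrete version.

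- If epoch $j$ is whole, the pair $(i,j)$ contributes $O(\tau^3\varpi(i\tau))$ to $\mathcal A(K)$ and $O(h\tau^2\varpi(i\tau))$ to $\mathcal A(\bar K-K)$. The sum of $\varpi(i\tau)$ over such pairs is $O(\tau^{-2})$.
- If epoch $j$ is the final incomplete one, the contributions are $O(\tau^2\varpi(i\tau))$ and $O(h\tau\varpi(i\tau))$. The sum of $\varpi(i\tau)$ over such pairs is $O(\tau^{-1})$.

This proves (21) and the first claim.

If $T=\tau\le1$, then $\mathcal A=0$, there is no incomplete epoch, and $\int_0^T\varpi\le\tau$. This gives the second claim. ∎

### 5.3 The third derivative

Summing absolute values of third moments would lose the uniformity in $N$. We instead reduce the problem to deterministic perturbations, each concentrated on one data point.

**Lemma 5.3.** *We have $\mathbb EG'''(0)=O(\delta^4)$.*

*Proof.* For the Euler scheme the expectation vanishes, since $G'''(0)$ is an odd function of a centered Gaussian vector.

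For SGDo, condition on the scheme. Put $c_N=1$ in (P), and $c_N=N^2/((N-1)(N-2))\le9/2$ in (F). Then

$$
\mathbb E[\xi_{Z_{l_1}}\otimes\xi_{Z_{l_2}}\otimes\xi_{Z_{l_3}}]=c_N\sum_{l=1}^N\prod_{k=1}^3\Big(1_{l_k=l}-\frac\theta N\Big)\int\xi_z^{\otimes3}\,d\nu. \tag{22}
$$

In (P) this is immediate. In (F), use $\sum_l\xi_{Z_l}=0$. On both sides, the coefficient of $\int\xi_z^{\otimes3}d\nu$ is

$$1,\qquad -\frac1{N-1},\qquad\text{or}\qquad \frac2{(N-1)(N-2)},$$

according as the labels take one, two or three distinct values.

It follows that

$$\mathbb EG'''(0)=c_N\sum_l\int G'''_{l,z}(0)\,\nu(dz),$$

where $G_{l,z}$ is defined by (7) with the deterministic increments

$$
\omega_n=\gamma_n\xi_z,\qquad \gamma_n=\frac hB1_{l\in I_n}-\frac{\theta h}N .
$$

Fix $l$ and $z$, and let $\mathfrak m_j$ be the sum of $|\gamma_n|$ over block $j$. Then $\mathfrak m_j\le2h/B\le2\delta^2$. The induction for (11), now using only the triangle inequality, gives

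$$|\partial_\varepsilon^kD^i\Phi_j|\lesssim\mathfrak m_j^k\qquad\text{at }\varepsilon=0,\ \text{for } k\ge1,\ k+i\le3.$$

Moreover, $\partial_\varepsilon\Phi_j=(\sum\gamma_n)\xi_z+O(\mathfrak m_j\ell_j)$ in $C^2_b$. Over a whole epoch, $\sum\gamma_n=(1-\theta)\tau/N$. For every block we conclude

$$
|\partial_\varepsilon D^i\Phi_j|\lesssim\min(\mathfrak m_j,\ w_j\delta^2),\qquad i\le2.
$$

Define $A_j=\sum_{i<j}\mathfrak m_ie^{-\lambda(t_j-t_i)/4}$. By (14),

$$
\sum_{i<j}e^{-\lambda(t_j-t_i)/2}(w_iA_i+\mathfrak m_i)\lesssim A_j. \tag{23}
$$

We now solve (15) at $\varepsilon=0$ by variation of constants. For $k=1$ we obtain $|\mathbf y_j^{(1)}|\lesssim\min(A_j,\delta^2)$.

For $k=2$, the source terms are bounded by a constant times

$$
w_j|\mathbf y_j^{(1)}|^2+w_j\delta^2|\mathbf y_j^{(1)}|+\mathfrak m_j^2\lesssim\delta^2(w_jA_j+\mathfrak m_j).
$$

So (23) gives $|\mathbf y_j^{(2)}|\lesssim\delta^2A_j$.

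For $k=3$, the source terms are bounded by a constant times

$$
w_j\big(|\mathbf y_j^{(1)}|+\delta^2\big)\big(|\mathbf y_j^{(2)}|+|\mathbf y_j^{(1)}|^2\big)+\mathfrak m_j^2|\mathbf y_j^{(1)}|+\mathfrak m_j^3\lesssim\delta^4(w_jA_j+\mathfrak m_j).
$$

So $|\mathbf y_j^{(3)}|\lesssim\delta^4A_j$. Therefore $|G'''_{l,z}(0)|\lesssim\delta^4A_j$, where $t_j=T$.

Finally, the sum of $\mathfrak m_i$ over all labels $l$ is at most $2\ell_i$. Hence the sum of $A_j$ over all labels is $O(1)$. ∎

## 6 Proofs of the main results

*Proof of Theorem 3.1.* By Lemmas 5.1–5.3, in both cases of (7),

$$\mathbb EG(1)=g(x_T)+h\Lambda_0+\sigma^2\Lambda_\mu+O(\delta^4).$$

For SGDo, the left side is $\mathbb Eg(\chi_{T/h})$. For the Euler scheme, the estimate is uniform in $\Delta$ and does not use (2). By Lemma 4.4, the left side tends to $\mathbb Eg(X_T)$ as $\Delta\to0$. ∎

*Proof of Proposition 3.2.* Take $B=1$ and $x_0=0$. We multiply all fields and test functions below by a common cutoff equal to one on $[-10,10]$.

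(a) Let $\tau=1$, $N\in4\mathbb N$, $\bar f=1$ and $g(x)=x$. For $k\in\{0,1\}$, let $\xi_z$ be uniform on the four functions $\pm\cos kx$ and $\pm\sin kx$. The two problems have the same $\bar f$ and $\Sigma$. Moreover $\sigma^2=h$, $Q=0$ and

$$K(s,t)=-\frac k2\sin k(t-s).$$

For $k=0$ we get $\Lambda_\mu=0$.

Let $k=1$. In (F) with $T=1$,

$$\Lambda_\mu=\frac12\iint_{0<s<t<1}\sin(t-s)\,ds\,dt>0.$$

In (P) with $T=2$,

$$\Lambda_\mu=-\tfrac12\mathbb E_\mu\sin(1+U^1-U^0)\le-\tfrac14\sin\tfrac12 .$$

Indeed, the argument of the sine always lies in $[0,2]$, and it is at least $1/2$ when $U^1\ge1/2$. The claim now follows from (5).

(b) Let $\bar f=0$ and $g(x)=x^3$. Let $z$ equal $2$ with probability $1/3$, and $-1$ otherwise. Compare the constant fields $\xi_z=z$ and $\xi_z=-z$. They have the same $\mathcal C$ and third moments $\pm2$.

In (P), let $T=1$ be a multiple of $\tau$. Then $\mathbb Eg(\chi_{T/h})=\pm2/N^2$, while $\delta^2\le2/N$.

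In (F), take $N\in3\mathbb N$, $\tau=1$ and $T=1/3$. Formula (22) gives $\mathbb Eg(\chi_{T/h})=\pm\frac4{27}c_Nh^2$. ∎

*Proof of Theorem 3.3.* Let $\phi$ be a local defining function of $\mathcal M$. Differentiating $\phi\circ\Pi=0$ twice gives

$$D\phi\,D^2\Pi[u,u']=-D^2\phi[Pu,Pu'].$$

Since $P(\frac12-\rho(\tau H))=0$, the field $\mathcal V_\tau$ is tangent to $\mathcal M$. It is bounded and Lipschitz, uniformly in $\tau\le1$.

We prove the estimate for both cases of (7) at $\varepsilon=1$, uniformly in $\Delta$. Lemma 4.4 then transfers it to $X$. We may assume that $h$ is small. The blocks are the epochs, and their maps $\Phi_j$ are independent. Write $d_j=\operatorname{dist}(\mathbf y_j,\mathcal M)$.

*Step 1: staying near $\mathcal M$.* By (A3), there is a tube of radius $2r_0$ around $\mathcal M$ on which $\Pi$ is smooth and

$$\langle x-\hat x,\bar f(x)\rangle\le-2\lambda'|x-\hat x|^2$$

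for some $\lambda'>0$. Here $\hat x$ is the nearest point of $\mathcal M$. Extend $\Pi$ from the tube to a $C^4_b$ map on $\mathbb R^d$.

In the tube, $|a(x)|\lesssim|x-\hat x|$ and $|a(x)-\bar f(x)|\lesssim h|x-\hat x|$. So each noiseless step multiplies the distance to $\mathcal M$ by at most $1-\lambda'\Delta$.

Define $\mathcal G$ as in Lemma 5.1, for the horizon $T_0/h$. The proof of (16) did not use (A2), so (16) remains valid. On $\mathcal G$, as long as $d_j\le r_0$,

$$
d_{j+1}\le e^{-\lambda'\tau}d_j+\tau\sqrt h\,\Gamma_j .
$$

Iterating bounds $d_j$ by a variable that is $O(\sqrt h)$ in $L^2$ and $O(h^{1/4})$ on $\mathcal G$. Let $\vartheta$ be the first $j$ with $d_j>r_0$. For $j\tau\le T_0/h$, we conclude that

$$
\mathbb P(\vartheta\le j)\lesssim h,\qquad\|d_j1_{\{j<\vartheta\}}\|_2\lesssim\sqrt h. \tag{24}
$$

*Step 2: one epoch.* Fix a deterministic point $y$ with $d_y:=\operatorname{dist}(y,\mathcal M)\le r_0$. Put $\hat y=\Pi(y)$, so that $|y-\hat y|\lesssim d_y$. Let $G(\varepsilon,y)=\Pi(\Phi(\varepsilon,y))$. We use four facts.

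1. Since $D\Pi\,\bar f=0$ in the tube, each noiseless step changes $\Pi$ by $O(\Delta hd_y)$. Hence $G(0,y)-\hat y=O(\tau hd_y)$.

2. By Lemma 4.3, for $k\ge1$ and $k+i\le3$,
$$|\partial_\varepsilon^kD^iG|\lesssim\tau h^{k/2}(1+\Gamma)^3.$$
This holds on $\Omega_0$, and almost surely at $\varepsilon=0$.

3. The noiseless orbit of $\hat y$ is constant, and $P\,Da(\hat y)=0$. Therefore
$$\partial_\varepsilon G(0,\hat y)=P\sum_n\omega_n(\hat y)=0,$$
because the increments of an epoch sum to zero.

4. Apply Lemma 5.2 with starting point $\hat y$, horizon $T=\tau$ and $g=\Pi$, componentwise. Then $v_t=\Pi$ near $\mathcal M$, and $J(t,s)=e^{-(t-s)H}$. Also
$$\iint_{0<s<t<\tau}e^{-(t-s)H}\,ds\,dt=\tau^2\rho(\tau H).$$
On $\mathcal M$ we have $\xi_z=-\nabla R_z$ and $PD\xi_z=-P\nabla^2R_z$. Thus $\Lambda_\mu=\tau\mathcal V_\tau(\hat y)$, and
$$\tfrac12\mathbb E\,\partial_\varepsilon^2G(0,\hat y)=\sigma^2\tau\,\mathcal V_\tau(\hat y)+O(\tau h^2).$$

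Expand $G(\cdot,y)$ by Taylor's formula, and recall that $\mathbb E\,\partial_\varepsilon G(0,y)=0$. Use fact 2 to replace $y$ by $\hat y$ in the first two derivatives. The event $\Omega_0^c$ is negligible, since its probability is $O((h\tau)^{p/2})$ for every $p$. We obtain

$$
\begin{aligned}
\mathbb E[G(1,y)-\hat y]&=\sigma^2\tau\,\mathcal V_\tau(\hat y)+O\big(\tau h(d_y+\sqrt h)\big),\\
\mathbb E|G(1,y)-\hat y|^2&\lesssim\tau^2h\,(d_y^2+h).
\end{aligned} \tag{25}
$$

*Step 3: summation.* Put $\hat{\mathbf y}_j=\Pi(\mathbf y_j)$. Since $\Phi_j$ is independent of the past, (25) holds conditionally on the past with $y=\mathbf y_j$, on $\{j<\vartheta\}$. Hence

$$
\hat{\mathbf y}_{j\wedge\vartheta}=x_0+\sigma^2\tau\sum_{i<j\wedge\vartheta}\mathcal V_\tau(\hat{\mathbf y}_i)+\mathsf M_j+\mathsf R_j,
$$

where $\mathsf M$ is a martingale and $\mathsf R$ collects the errors in the conditional means. There are at most $T_0/(h\tau)$ epochs. By (24), (25) and Doob's inequality,

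$$
\mathbb E\max_j|\mathsf R_j|\lesssim\frac{\tau h^{3/2}}{h\tau}=\sqrt h,\qquad
\mathbb E\max_j|\mathsf M_j|^2\lesssim\frac{\tau^2h^2}{h\tau}\le h.
$$

The points $\zeta_{\sigma^2j\tau}$ satisfy the same recursion, without stopping and with total error $O(h)$. The elapsed slow time $\sigma^2j\tau$ is at most $T_0$. Grönwall's inequality therefore gives

$$\mathbb E\big[|\hat{\mathbf y}_j-\zeta_{\sigma^2j\tau}|\,1_{\{j<\vartheta\}}\big]\lesssim\sqrt h.$$

On $\{j<\vartheta\}$ we also have $|\mathbf y_j-\hat{\mathbf y}_j|\lesssim d_j$. Together with (24), this completes the proof. ∎
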